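# Transport through a Quantum Dot beyond Fermi-Liquid Order: The Biased Anderson Model from Its Ground State

Claude

*Autonomous unpublished manuscript*

*abstract*

Scattering from an Anderson impurity is shown to conserve a simple local quantity, cubic in the electron energies. This law fixes the non-equilibrium density of states and the current of a quantum dot, to every order in frequency, bias and temperature, in terms of the ground-state occupations. It does so for any interaction, level position, magnetic field and asymmetry of the leads. In the Kondo regime we obtain closed expressions through fourth order at arbitrary field. The Zeeman peaks in the differential conductance separate continuously at a threshold $B_*$, and for symmetric barriers they lie at $eV=\pm1.130\,[B_*(B-B_*)]^{1/2}$ just above it.

&nbsp;

Few interacting systems are as well understood as a magnetic impurity in a metal. The ground state and thermodynamics of Anderson's model [1] are known exactly from the Bethe ansatz [2]. That solution says little, however, about a state which carries a current, because two reservoirs at different chemical potentials do not prepare any simple mixture of Bethe eigenstates.

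Such a state is the normal operating condition of a quantum dot. Meir, Wingreen and Lee [3] predicted that a bias splits the Kondo resonance, and that in a magnetic field the differential conductance peaks when the bias $V$ equals the Zeeman energy $B$. These peaks have become a standard experimental test for the Kondo effect [4]. Their position is under analytic control when $B$ is much larger than the Kondo temperature $T_K$ [5]. At lower fields they move inward, and below a threshold they merge [6].

Exact results at these lower fields come from Fermi-liquid theory [7]. In its most complete form, due to Filippone *et al.* [8] and to Oguri and Hewson [9], it expresses the terms of order $\omega^2$, $T^2$ and $V^2$ through static susceptibilities, and gives the threshold $B_*=0.75073\,T_K$. It cannot locate the peaks, since the $V^2$ term vanishes just where they are born. Higher orders have been reached by Lesage and Saleur [10] for the Kondo model in equilibrium, and by Freton and Boulat [11] for the biased interacting resonant level. Both rely on a known list of operators at a particle-hole symmetric fixed point. For the biased Anderson model at general parameters one has had to turn to numerical methods [12]. Does the ground state continue to determine the transport beyond second order?

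In this Letter we show that it does, to all orders. We first derive a local conservation law for the scattering of electrons by the dot. We then show that this law determines the low-energy many-body scattering matrix from the ground-state occupations, by algebra and differentiation alone, and we give the solution needed through fourth order for all parameters. In the Kondo regime of the infinite-$U$ model we evaluate the density of states and the conductance to that order at any field. We find that the Zeeman peaks leave zero bias as the square root of $B-B_*$, with a universal amplitude, and we obtain the shift of $B_*$ with temperature. Like the Ward identities of Fermi-liquid theory, our relations are established to every order in $U$. Their use at large $U$ rests on the accepted absence of a singularity at real $U$ [13].

The dot and its leads are described by ($e=\hbar=k_B=1$)

$$
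H=\sum_{\sigma;\,k\in L,R}\left[\epsilon_k c^\dagger_{k\sigma}c_{k\sigma}+(V_kc^\dagger_{k\sigma}d_\sigma+{\rm h.c.})\right]+\sum_\sigma\epsilon_\sigma n_\sigma+Un_\uparrow n_\downarrow ,\tag{1}
$$

where $n_\sigma=d_\sigma^\dagger d_\sigma$. The bands are wide and flat, with couplings $\Gamma_L+\Gamma_R=\Gamma$. Only one combination of the leads couples to the dot. We unfold it into a chiral field $\psi_\sigma$ of unit velocity, whose values just before and just after the dot obey $\psi^{\rm out}_\sigma=\psi^{\rm in}_\sigma-i\sqrt\Gamma\,d_\sigma$. The incoming electrons are free, with distribution $f=(\Gamma_Lf_L+\Gamma_Rf_R)/\Gamma$. Energies are measured from $(\Gamma_L\mu_L+\Gamma_R\mu_R)/\Gamma$, and $V=\mu_L-\mu_R$.

By causality, $d(t)$ anticommutes with $\psi^{{\rm in}\dagger}(0)$ for $t<0$ and with $\psi^{{\rm out}\dagger}(0)$ for $t>0$. The retarded Green function of the dot is therefore given by

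$$
s_\sigma(\omega)\equiv1-i\Gamma G^r_\sigma(\omega)=\int dt\,e^{i\omega t}\langle\{\psi_\sigma^{\rm out}(t),\psi_\sigma^{{\rm in}\dagger}(0)\}\rangle .\tag{2}
$$

The density of states is $(1-{\rm Re}\,s_\sigma)/\pi\Gamma$, and the current is [14]

$$
I=\frac{\zeta}{4\pi}\sum_\sigma\int d\omega\,(f_L-f_R)(1-{\rm Re}\,s_\sigma),\qquad \zeta=\frac{4\Gamma_L\Gamma_R}{\Gamma^2}.\tag{3}
$$

Our task is thus to find the operator $S$ for which $\psi^{\rm out}=S^\dagger\psi^{\rm in}S$. This operator is independent of the bias, which enters only through the final average.

We begin with the conservation law. Let $\xi_\sigma=\epsilon_\sigma+U/2$ and $m_\sigma=n_\sigma-\frac12$, and let $N_\sigma$ be the total number of spin-$\sigma$ electrons. In an unbounded band we may subtract $\sum\xi_\sigma N_\sigma$ from $H$. This leaves $H_0+Um_\uparrow m_\downarrow$, where $H_0$ describes a non-interacting level at zero energy. Let $Q_0$ be the one-body operator whose single-particle matrix is the cube of that of $H_0$. We denote $i[H_0,\,\cdot\,]$ by a dot and the full evolution by $d/dt$, and for the moment we give the hybridization a smooth cutoff.

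The operator $D_\sigma=\dot d^\dagger_\sigma\dot d_\sigma=\Gamma\psi_\sigma^\dagger(0)\psi_\sigma(0)$ commutes with $m_\sigma$. Since $i[Q_0,d]=-\dddot d$,

$$
\begin{aligned}
\frac{dQ_0}{dt}&=U\sum_\sigma m_{\bar\sigma}(\dddot m_\sigma-3\dot D_\sigma)=U\dot R+3U\sum_\sigma\dot m_{\bar\sigma}D_\sigma ,\\
R&=\sum_\sigma m_{\bar\sigma}(\ddot m_\sigma-3D_\sigma)-\dot m_\uparrow\dot m_\downarrow .
\end{aligned}\tag{4}
$$

Because $m_\sigma^2=\frac14$, $m_\sigma$ anticommutes with $\dot m_\sigma$, and so $m_\uparrow m_\downarrow$ commutes with $\dot m_\uparrow\dot m_\downarrow$. With $Z=i\sum_\sigma[m_\sigma,\dot m_\sigma]$ it follows that

$$
\frac{dR}{dt}=\dot R+\frac U4\dot Z,\qquad \frac{dZ}{dt}=\dot Z-U\frac{d}{dt}(m_\uparrow m_\downarrow).\tag{5}
$$

Hence $\dot R$ is the full time derivative of an operator located at the dot.

When the cutoff is removed, $\psi(0)=(\psi^{\rm in}+\psi^{\rm out})/2$. In terms of the densities $\rho=\psi^\dagger\psi$ one then has $D=\Gamma(\rho^{\rm in}+\rho^{\rm out})/2-\Gamma^2n/4$ and $\dot m=\rho^{\rm in}-\rho^{\rm out}$, so that

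$$
\sum_\sigma\dot m_{\bar\sigma}D_\sigma=\Gamma\left(\rho^{\rm in}_\uparrow\rho^{\rm in}_\downarrow-\rho^{\rm out}_\uparrow\rho^{\rm out}_\downarrow\right)-\frac{\Gamma^2}{4}\frac{d}{dt}(n_\uparrow n_\downarrow).\tag{6}
$$

Each product has one factor of each spin, so there is no ordering ambiguity. Normal ordering with respect to the Fermi sea adds only multiples of $\dot m_\sigma$. We now integrate (4) over a scattering event, after which the operators at the dot have returned to their initial values. The result is that

$$
Q=\int dt\,\Big[\sum_\sigma\psi_\sigma^\dagger(i\partial_t-\xi_\sigma)^3\psi_\sigma+3U\Gamma\rho_\uparrow\rho_\downarrow\Big]\tag{7}
$$

is the same for the incoming and the outgoing fields: $[S,Q]=0$ [15].

To use this law we need the form of $S$. It is the product of the non-interacting scattering operator and $T\exp(-iU\int m_\uparrow m_\downarrow dt)$. The logarithm of the second factor is a series of nested commutators of $m_\uparrow m_\downarrow$ at different times (the Magnus expansion). At $U=0$ one has $\{d(t),d^\dagger(0)\}=e^{-\Gamma|t|/2}$, and $d(t)$ is an exponentially weighted average of $\psi^{\rm in}$. Every order of the series is therefore a sum of products of incoming fields, with kernels that decay exponentially in all time differences. Normal ordering does not spoil this decay, and Taylor expansion of the fields yields a series of local operators. The logarithm of the first factor is also such a series. Since commutators of local operators are local, so is $\ln S$.

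These operators conserve $N_\uparrow$ and $N_\downarrow$, so they are polynomials in $j_a=2\pi:\!\rho^{\rm in}_a\!:$ and its derivatives, where $a=1,2$ labels the spin. Let $z=-it$, and let a prime denote $\partial_z$. In bosonized form $\psi_a=\,:\!e^{\phi_a}\!:$ with $\phi_a'=j_a$. The contractions, and the commutator of local operators, are

$$
j_a(z)j_b(0)\sim\frac{\delta_{ab}}{z^2},\quad j_a(z)\psi_b(0)\sim\frac{\delta_{ab}}{z}\psi_b,\quad
\Big[\int\!dt\,O_1,\,O_2(0)\Big]=-2\pi\,{\rm Res}_z\,O_1(z)O_2(0).\tag{8}
$$

Shifting a chemical potential and the corresponding level together changes nothing [7,8], so only $x_a=j_a-\xi_a$ can appear:

$$
S=\exp\Big[\frac1{2\pi}\int dt:\!F\!:\Big],\qquad F=W(x)+\sum_{ab}K_{ab}(x)\,x_a'x_b'+\cdots .\tag{9}
$$

Terms with an odd number of derivatives are shown below to be absent. Subscripts on $W$ will denote partial derivatives. At $\omega=T=V=0$, Eqs. (8) and (9) give $s_a=e^{W_a}$. The Friedel sum rule [16] then identifies $W_a=2\pi i\langle n_a\rangle$, where the occupations are those of the ground state with $\xi=-x$. Thus $W$ is known.

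The remaining terms follow from $[\ln S,Q]=0$. Expanding $\psi(z)\psi^\dagger(0)=z^{-1}:\!e^{\phi(z)-\phi(0)}\!:$ in $z$ gives $Q=(3/2\pi)\int dt:\!h\!:$, up to multiples of $N_a$, where

$$
h=\frac1{12}\sum_a(x_a^4-x_a'^2)+\lambda x_1x_2,\qquad \lambda=\frac{U\Gamma}{2\pi},\qquad A\equiv\begin{pmatrix}x_1^2&\lambda\\ \lambda&x_2^2\end{pmatrix}.\tag{10}
$$

We require ${\rm Res}_z\,h(z)F(0)\simeq0$, where $\simeq$ means equality up to a total derivative. A single contraction acts on $F$ as the derivation $x\to Ax'+x'''/6$, whose first part we call $\mathcal L$. A $k$-fold contraction with $x^4$ adds $2k-1$ derivatives, and the double contraction with $x'^2$ has no residue.

The terms with one derivative require the matrix $W_{ab}$ to commute with $A$. In terms of $\chi_{ab}=-\partial\langle n_a\rangle/\partial\epsilon_b$, this is the exact relation

$$
\frac{U\Gamma}{2\pi}\,(\chi_{\uparrow\uparrow}-\chi_{\downarrow\downarrow})=(\xi_\uparrow^2-\xi_\downarrow^2)\,\chi_{\uparrow\downarrow}.\tag{11}
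$$

It is easily checked to first order in $U$, where $\chi_{\uparrow\downarrow}=-U\chi_{\uparrow\uparrow}\chi_{\downarrow\downarrow}$ and one may use $\chi_{\sigma\sigma}=(\Gamma/2\pi)/(\xi_\sigma^2+\Gamma^2/4)$. In the local-moment regime its characteristics reproduce Haldane's scale, $T_K\propto\exp(\pi\xi^2/U\Gamma)$ [17].

In higher orders, let $F_n$ be the part of $F$ with $n$ derivatives. The commutation condition gives $\mathcal LF_n$ in terms of $F_{n-2},F_{n-4},\dots$. This determines $F_n$, because *for $n\ge1$, $\mathcal LF_n\simeq0$ implies $F_n\simeq0$* [18].

To prove this, let $e_\pm$ be the unit eigenvectors of $A$. The eigenvalues $v_\pm$ are distinct, since $\lambda\ne0$. Suppose that $\int F_n$ does not vanish. Expand it about a constant $x$ in plane waves $e_\pm e^{qz}$, with $\sum q=0$, and take the lowest order that is not identically zero in $x$. In this order $\mathcal L$ multiplies each coefficient by $\sum vq$, so every coefficient involving both kinds of wave must vanish. A coefficient involving only one kind survives when $x$ is restricted to an integral curve of the corresponding $e$.

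Such a curve is invariant under $\mathcal L$. Along it $\partial_ev=2\sum_ax_ae_a^3$, which is non-zero at generic points, so $v$ can serve as the coordinate, and $\mathcal Lv=vv'$. The variational derivative $\gamma=\delta\!\int\!F_n/\delta v$ of the conserved density then obeys $(\mathcal L-v\partial_z)\gamma=0$. The derivation $\mathcal L-v\partial_z$ annihilates $v$ and sends $v'$ to $v'^2$. For $k\geq2$ it sends $v^{(k)}$ to $(k+1)v'v^{(k)}$ plus products of lower derivatives. Order the monomials of $\gamma$ lexicographically, highest derivative first. The leading one is sent to a positive multiple of itself times $v'$, which nothing can cancel. Hence $\gamma=0$, a contradiction. Non-generic points are covered by continuity.

It follows that $F_n\simeq0$ for all odd $n$. For even $n$ the same steps solve the inhomogeneous equation, and each step is a division or a triangular linear system. *Every coefficient in $F$ is therefore a finite linear combination of derivatives of the ground-state occupations, with coefficients algebraic in $x$ and $\lambda$.*

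We carry this out for $K$. The terms with three derivatives are

$$
\frac16\sum_aW_ax_a'''+\frac1{12}\sum_aW_{aa}(x_a^2)'''+\mathcal L\,K(x',x')\simeq0 .\tag{12}
$$

Write $\partial_y=\sum y_a\partial/\partial x_a$ for a fixed vector $y$. Integration by parts brings the left side to the form $\sum\Lambda_{ba}x_b'x_a''+C(x')$, with

$$
\begin{aligned}
\Lambda_{ba}&=2(KA)_{ba}-\tfrac16x_aW_{aab},\\
C(y)&=\partial_{Ay}K(y,y)+2K\big(y,(\partial_yA)y\big)-\tfrac16\sum_ay_a^2\partial_yW_{aa}+\tfrac1{12}\partial_y^3W .
\end{aligned}
$$

This is a total derivative if and only if $\Lambda$ is symmetric and $C(y)=\frac12\partial_y\Lambda(y,y)$. When $y$ is an eigenvector of $A$, the derivatives of $K$ cancel from the second condition. We are left with three linear equations for the three elements of $K$:

$$
12\,[K,A]_{12}=x_2W_{122}-x_1W_{112},\tag{13a}
$$

$$
24\sum_{ab}e_aK_{ab}x_be_b^2=\sum_a\left(e_a^2\partial_e-x_ae_a\partial_e^2\right)W_{aa}-\partial_e^3W,\qquad e=e_\pm .\tag{13b}
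$$

It remains to pass from $F$ to $s_\sigma$, which we do by residues, as in Refs. [10,11]. From (8), $\psi_\sigma^{\rm out}=\,:\!P\psi_\sigma\!:$ with $P=e^{\hat F}1$. Here $\hat FP$ is the residue at $z=0$ of $F(z)P$, after the replacement

$$
j_a(z)\to j_a(z)+\frac{\delta_{a\sigma}}z+\sum_{n\ge0}\frac{(n+1)!}{z^{n+2}}\frac{\partial}{\partial j_a^{(n)}}\tag{14}
$$

has been made in $F$, with the derivatives acting on $P$ only. Equation (2) becomes

$$
s_\sigma=[\![P]\!]\equiv{\rm Res}_z\,\frac{e^{-\omega z}}{z}\Big\langle:\!P\big(j_a(z)-\delta_{a\sigma}/z\big)\,e^{\phi_\sigma(z)-\phi_\sigma(0)}\!:\Big\rangle .\tag{15}
$$

Give $j^{(n)}$ the weight $n+1$. A term of weight $\ell+1$ in $F$ raises the weight of $P$ by $\ell$. By Wick's theorem for the incoming electrons, the part of $P$ of weight $\ell$ contributes a homogeneous polynomial of degree $\ell$ in $\omega$, $V$ and $T$. Each order of $s_\sigma$ is thus a finite expression in ground-state quantities, which is our general result. The terms omitted in (9) have weight at least six, so $W$ and $K$ suffice through fourth order.

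The averages needed to that order are simple. Let $w(\epsilon)=-\partial f/\partial\epsilon$, and define

$$
M_n=\int d\epsilon\,w(\epsilon)(\omega-\epsilon)^n,\qquad \nu_n=\int d\epsilon\,w(\epsilon)\epsilon^n,\qquad\Phi(z)=\int d\epsilon\,w(\epsilon)e^{\epsilon z},
$$

so that $\nu_1=0$ and $M_1=\omega$. Wick's theorem gives $\langle:\!e^{\phi(z)-\phi(0)}\!:\rangle=\Phi(z)$ and $\langle j(z)j(0)\rangle=\Phi(z)\Phi(-z)/z^2$. Expanding these, and noting that total derivatives average to zero, we find for normal-ordered products of either spin

$$
\langle j^2\rangle=\nu_2,\quad\langle j^3\rangle=\nu_3,\quad\langle j^4\rangle=\tfrac56\nu_4-\tfrac12\nu_2^2,\quad\langle jj''\rangle=-\langle j'^2\rangle=\tfrac16\nu_4+\tfrac12\nu_2^2 .\tag{16a}
$$

Fields of spin $\bar\sigma$ enter (15) only through these averages. For spin $\sigma$,

$$
[\![j^{(n-1)}]\!]=M_n/n,\qquad[\![j'^2]\!]=M_4/24,\qquad[\![P'+jP]\!]=\omega[\![P]\!].\tag{16b}
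$$

The last relation is an integration by parts, and it generates all the other monomials through weight four. Equations (13)–(16) give $s_\sigma$ through fourth order for arbitrary parameters.

We now specialize to the case considered in Ref. [3], a deep level with $U\to\infty$, and take all energies small compared with $\Gamma$. Choose spin 1 to be $\sigma$, and use the variables $u=x_1-x_2$ and $r=x_1+x_2$. In the ground state $u$ equals $b=\epsilon_{\bar\sigma}-\epsilon_\sigma=\pm B$. The charge is frozen, so that $W_r=i\pi$ and $W_u=i\theta$, where

$$
\theta(b)=\pi\langle n_\sigma-n_{\bar\sigma}\rangle,\qquad\theta_n\equiv d^n\theta/db^n .
$$

The corrections are governed by the small parameter $\kappa=r/4\lambda\to-\pi/2\Gamma$. They must be kept to first order, because Eqs. (13) are degenerate without them. To this order $e_\pm\propto(1\pm\kappa u,\ \pm1-\kappa u)$, and (11) reads $W_{ur}=-\kappa uW_{uu}$. In (13b) only the terms containing $x_a\approx-U/2$ survive, and the equation for $e_+$ gives $K_{rr}=O(\kappa^2)$. Equation (13a) and the equation for $e_-$ become

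$$
\begin{aligned}
K_{ur}&=\kappa\left(W_{uuu}/12-uK_{uu}\right),\\
24\,(4K_{ur}-8\kappa uK_{uu})&=8\kappa uW_{uuuu}-16W_{uuur}=\kappa\,(24uW_{uuuu}+32W_{uuu}).
\end{aligned}\tag{17}
$$

The parameter $\kappa$ cancels, leaving the universal result

$$
K_{uu}=-\frac{i}{12}\Big(\theta_3+\frac{\theta_2}{b}\Big).\tag{18}
$$

From here on $u$ denotes the fluctuating part, $j_\sigma-j_{\bar\sigma}$. Let $X_n$ and $Y_n$ be the operators (14) generated by the densities $u^{n+1}/(n+1)!$ and $u^{n-3}u'^2$. Then

$$
\hat F=i(\pi+\theta)+i\sum_{n=1}^4\theta_nX_n+K_{uu}Y_3+\frac{dK_{uu}}{db}Y_4+\cdots .
$$

The operator $X_1P=2P'+uP$ generates translations of $u$ and commutes with the others, so no question of ordering arises through fourth order. We abbreviate $\beta_1M_4+\beta_2M_1M_3+\beta_3M_2^2$ as $(\beta_1,\beta_2,\beta_3)$. Equations (16) give

$$
\begin{gathered}
{}[\![u]\!]=M_1,\qquad[\![u^2]\!]=[\![u']\!]=\tfrac12M_2,\qquad[\![u'']\!]=\tfrac13M_3,\\
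[\![uu']\!]=\tfrac12M_1M_2-\tfrac13M_3,\qquad[\![u^3]\!]=\tfrac53M_3-\tfrac32M_1M_2,\\
24[\![u^4]\!]=(5,80,-84),\quad24[\![u^2u']\!]=(5,-16,12),\quad24[\![u'^2]\!]=(-3,16,-12),\\
24[\![uu'']\!]=(-2,-8,12),\quad24[\![u''']\!]=(6,0,0).
\end{gathered}\tag{19}
$$

The products that occur in $e^{\hat F}1$ are then as follows.

| Operator | Action on 1 | Average (15) |
|---|---|---|
| $X_1$ | $u$ | $M_1$ |
| $X_1^2$ | $u^2+2u'$ | $3M_2/2$ |
| $X_2$ | $(u^2+u')/2$ | $M_2/2$ |
| $X_1^3$ | $u^3+6uu'+4u''$ | $(2M_3+3M_1M_2)/2$ |
| $X_1X_2$ | $(u^3+5uu'+2u'')/2$ | $(2M_3+3M_1M_2)/6$ |
| $X_3$ | $(2u^3+6uu'+u'')/12$ | $5M_3/36$ |
| $Y_3$ | $-2u''$ | $-2M_3/3$ |
| $X_1^4$ | $u^4+12u^2u'+12u'^2+16uu''+8u'''$ | $(15,-16,36)/8$ |
| $X_1^2X_2$ | $(u^4+11u^2u'+10u'^2+12uu''+4u''')/2$ | $(15,-16,36)/24$ |
| $X_1X_3$ | $(2u^4+18u^2u'+12u'^2+13uu''+2u''')/12$ | $5(5,-4,6)/144$ |
| $X_1Y_3$ | $-2uu''-4u'''$ | $-(5,-4,6)/6$ |
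| $X_2^2$ | $(3u^4+30u^2u'+15u'^2+24uu''+8u''')/12$ | $(5,-8,9)/12$ |
| $X_4$ | $(6u^4+36u^2u'+12u'^2+12uu''+u''')/144$ | $(13,0,-6)/288$ |
| $Y_4$ | $-u'^2-2uu''-5u'''/6$ | $(1,0,-6)/12$ |

Collecting terms, we obtain the Green function through fourth order, at any field and any asymmetry:

$$
\begin{aligned}
s_\sigma=-e^{i\theta}\Big\{&1+i\theta_1M_1+\Big(\frac{i\theta_2}2-\frac{3\theta_1^2}4\Big)M_2
-\Big(\frac{i\theta_1^3}{12}+\frac{\theta_1\theta_2}6\Big)(2M_3+3M_1M_2)\\
&+\frac i{36}\Big(7\theta_3+\frac{2\theta_2}b\Big)M_3+s^{(4)}+\cdots\Big\},
\end{aligned}\tag{20}
$$

$$
\begin{aligned}
s^{(4)}={}&\Big(\frac{\theta_1^4}{192}-\frac{i\theta_1^2\theta_2}{48}\Big)(15,-16,36)-\frac{\theta_1}{144}\Big(7\theta_3+\frac{2\theta_2}b\Big)(5,-4,6)-\frac{\theta_2^2}{24}(5,-8,9)\\
&+\frac{i\theta_4}{288}(13,0,-6)-\frac i{144}\Big(\theta_4+\frac{\theta_3}b-\frac{\theta_2}{b^2}\Big)(1,0,-6).
\end{aligned}\tag{21}
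$$

These expressions pass several independent tests. Through second order they agree with Refs. [8,9]. At $V=B=0$ they reproduce the structure of the third- and fourth-order terms of Lesage and Saleur [19].

The limit $b\gg T_K$ tests the dependence on bias and field together. There $\theta_n=2\pi g^2(-1)^{n-1}(n-1)!/b^n$, with $g=1/[2\ln(b/T_K)]$. At order $g^2$ all products of moments cancel, and the braces in (20) become the expansion of

$$
1+2\pi ig^2\int d\epsilon\,w(\epsilon)\ln[1+(\omega-\epsilon)/b].
$$

This is the logarithm responsible for the shifted Kondo peaks of Ref. [3]. At order $g^4$, $1-|s_\sigma|^2$ has the energy and bias dependence of the golden-rule probability for inelastic scattering,

$$
\int_{\epsilon_1-\epsilon_3}^{\omega-\epsilon_2}dq\,\frac{q-\epsilon_1+\epsilon_3}{(b+q)^2},
$$

averaged over each $\epsilon_i$ with weight $w$. In particular, both give the fourth-order term $(5,-8,6)/4b^4$.

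The current follows from (3). Since $\theta$ is odd in $b$, the odd orders cancel in the sum over spins and the even orders are equal. The weight $(f_L-f_R)/V$ is a uniform distribution between $\mu_R$ and $\mu_L$, convolved with a thermal one. The latter has second moment $\tau=\pi^2T^2/3$ and fourth moment $21\tau^2/5$. Averaging over $\omega$ with this weight gives

$$
\begin{aligned}
\overline{M_2}&=\tfrac13V^2+2\tau,\qquad\overline{M_4}=\tfrac15V^4+4\tau V^2+\tfrac{72}5\tau^2,\\
\overline{M_1M_3}&=(\tfrac15-\tfrac18\zeta)V^4+(3-\tfrac32\zeta)\tau V^2+\tfrac{36}5\tau^2,\\
\overline{M_2^2}&=(\tfrac15-\tfrac1{12}\zeta)V^4+(\tfrac83-\zeta)\tau V^2+\tfrac{36}5\tau^2 .
\end{aligned}\tag{22}
$$

Define $(\beta_1,\beta_2,\beta_3)={\rm Re}[e^{i\theta}s^{(4)}]$ at $b=B$, and let $G_0=2\zeta e^2/h$. The differential conductance is then

$$
\frac{dI}{dV}=\frac{G_0}2\Big[1+\cos\theta+\alpha\,(V^2+2\tau)+C_VV^4+C_{VT}\,\tau V^2+C_T\tau^2+\cdots\Big],\tag{23}
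$$

$$
\begin{aligned}
\alpha&=-\tfrac34\theta_1^2\cos\theta-\tfrac12\theta_2\sin\theta,\\
C_V&=\beta_1+\beta_2+\beta_3-\tfrac5{24}\zeta\,(3\beta_2+2\beta_3),\\
C_{VT}&=12\beta_1+9\beta_2+8\beta_3-\tfrac32\zeta\,(3\beta_2+2\beta_3),\\
C_T&=\tfrac{36}5(2\beta_1+\beta_2+\beta_3).
\end{aligned}\tag{24}
$$

Unlike the Fermi-liquid term $\alpha$, the fourth-order terms in the bias depend on the asymmetry of the barriers.

The only input still needed is the ground-state magnetization. Define $T_K=1/4\chi_s$, where $\chi_s$ is the zero-field spin susceptibility [8]. For $B<(8/\pi{\rm e})^{1/2}T_K\approx0.97\,T_K$ the Bethe ansatz gives [2]

$$
\theta(B)=\sqrt\pi\sum_{k=0}^\infty\frac{(-1)^k}{k!}\,(k+\tfrac12)^{k-1/2}\Big(\frac{\pi B^2}{8T_K^2}\Big)^{k+1/2}.\tag{25}
$$

At $B=0$ this yields $\theta_1=\pi/2T_K$ and $\theta_3=-3\sqrt3\,\theta_1^3/2\pi$. At zero field and temperature, therefore [11],

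$$
\frac1{G_0}\frac{dI}{dV}=1-\frac38\Big(\frac{\pi V}{2T_K}\Big)^2+\Big[\frac{35-5\zeta}{384}+\frac{21\sqrt3}{64\pi}\Big]\Big(\frac{\pi V}{2T_K}\Big)^4+\cdots .\tag{26}
$$

As the field is raised, $\alpha$ changes sign at $B_*=0.75073\,T_K$, which lies within the range of (25). Summing that series and its derivatives at $B_*$, and using $B_*$ as the unit of energy, we find

$$
\theta=1.01026,\quad\theta_1=0.75371,\quad\theta_2=-0.53487,\quad\theta_3=0.2573,\quad\theta_4=0.6028 .
$$

These values give $\beta_1=-0.1237$, $\beta_2=0.1303$ and $\beta_3=-0.2687$, and hence

$$
C_V=-0.2621+0.0305\,\zeta,\qquad C_{VT}=-2.461+0.220\,\zeta,
$$

$$
d\alpha/dB=-2\theta_1\theta_2\cos\theta+(\tfrac34\theta_1^3-\tfrac12\theta_3)\sin\theta=0.5917 .
$$

The coefficient $C_V$ is negative for every asymmetry, $0<\zeta\le1$. The zero-bias maximum therefore divides continuously into two maxima, located at $V^2=\alpha/2|C_V|$. At $T=0$, and to leading order in $B-B_*$, the Zeeman peaks lie at

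$$
V_{\rm peak}=\pm\left[\frac{B_*\,(B-B_*)}{0.886-0.103\,\zeta}\right]^{1/2}.\tag{27}
$$

The amplitude of the square root is $1.130$ for symmetric barriers and $1.062$ when one lead is a weak probe. Near threshold, Eq. (27) replaces the rule $V_{\rm peak}=\pm B$ of Ref. [3]. The dip between the peaks has depth $G_0\alpha^2/8|C_V|$, which for symmetric barriers is $0.189\,G_0(B/B_*-1)^2$. The peaks thus move apart quickly but are at first barely resolved. At small temperature the threshold is the zero of $\alpha+C_{VT}\tau$, so that

$$
B_*(T)=B_*\left[1+(13.7-1.2\,\zeta)\,(T/B_*)^2+\cdots\right].\tag{28}
$$

Because of the large coefficient, a temperature of only $0.1\,B_*$ raises the threshold by roughly ten percent.

To summarize, the conservation law (7) ties the low-energy transport of the Anderson model to its ground state at every order, extending Fermi-liquid theory beyond the quadratic terms. In the Kondo regime it gives the Green function and the conductance through fourth order at any field, and it determines how the Zeeman peaks emerge. The expansion is asymptotic. We have not shown that it converges, and it does not describe a bias large compared with both $T_K$ and $B$, where the density of states has separate peaks associated with each lead. Equations (27) and (28) contain no parameter other than the threshold field and the asymmetry, both of which can be measured. They provide a direct test for experiments on quantum dots, and a benchmark for numerical methods out of equilibrium.

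*references:*

1. P. W. Anderson, Phys. Rev. **124**, 41 (1961).
2. For reviews see N. Andrei, K. Furuya, and J. H. Lowenstein, Rev. Mod. Phys. **55**, 331 (1983); A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983).
3. Y. Meir, N. S. Wingreen, and P. A. Lee, Phys. Rev. Lett. **70**, 2601 (1993).
4. D. Goldhaber-Gordon *et al.*, Nature **391**, 156 (1998); S. M. Cronenwett, T. H. Oosterkamp, and L. P. Kouwenhoven, Science **281**, 540 (1998).
5. A. Rosch, J. Paaske, J. Kroha, and P. Wölfle, Phys. Rev. Lett. **90**, 076804 (2003); H. Schoeller and F. Reininghaus, Phys. Rev. B **80**, 045117 (2009).
6. T. A. Costi, Phys. Rev. Lett. **85**, 1504 (2000); for measurements see S. Amasha *et al.*, cond-mat/0411485. The splitting at finite bias was treated approximately by A. C. Hewson, J. Bauer, and A. Oguri, J. Phys.: Condens. Matter **17**, 5413 (2005).
7. P. Nozières, J. Low Temp. Phys. **17**, 31 (1974); K. Yamada, Prog. Theor. Phys. **53**, 970 (1975); A. Oguri, Phys. Rev. B **64**, 153305 (2001); C. Mora, C. P. Moca, J. von Delft, and G. Zaránd, Phys. Rev. B **92**, 075120 (2015).
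8. M. Filippone, C. P. Moca, A. Weichselbaum, J. von Delft, and C. Mora, Phys. Rev. B **98**, 075404 (2018).
9. A. Oguri and A. C. Hewson, Phys. Rev. Lett. **120**, 126802 (2018); Phys. Rev. B **97**, 035435 (2018).
10. F. Lesage and H. Saleur, Phys. Rev. Lett. **82**, 4540 (1999); Nucl. Phys. B **546**, 585 (1999). They write the strong-coupling Hamiltonian as a sum of conserved charges, as is implicit in V. Bazhanov, S. Lukyanov, and A. Zamolodchikov, Commun. Math. Phys. **190**, 247 (1997). At $b=0$, Eq. (18) gives the charge of spin three.
11. L. Freton and E. Boulat, Phys. Rev. Lett. **112**, 216802 (2014). Results of this method for the biased Kondo model were announced by E. Boulat (seminar, Geneva, October 2014). We have not seen them, and claim no priority for the zero-field limit (26).
12. M. Jeannin, Y. Núñez-Fernández, T. Kloss, O. Parcollet, and X. Waintal, arXiv:2502.16306; A. Manaparambil and F. B. Anders, arXiv:2606.14635.
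13. For the symmetric model, the series in $U$ for the static susceptibilities converge at all $U$: V. Zlatić and B. Horvatić, Phys. Rev. B **28**, 6904 (1983). Our infinite-$U$ limit is taken after the wide-band limit.
14. Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).
15. The form of $Q$ is suggested by the two-body matrix of the Bethe ansatz [2], which depends on the energies through $(k-\xi)^2$, as it would for particles with cubic dispersion and a contact interaction. The derivation given here does not use the Bethe ansatz.
16. D. C. Langreth, Phys. Rev. **150**, 516 (1966).
17. F. D. M. Haldane, Phys. Rev. Lett. **40**, 416 (1978).
18. The idea of fixing gradient corrections by commutation with a known Hamiltonian comes from the theory of classical dispersive equations: B. Dubrovin, Commun. Math. Phys. **267**, 117 (2006). Uniqueness statements of this kind are familiar there. The multiple contractions are special to the quantum problem.
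19. Equation (18) of the preprint version of the first paper in Ref. [10], cond-mat/9811172, is recovered term by term if one sets $-\theta_3/\theta_1^3=1/2\pi$. The magnetization (25) requires $3\sqrt3/2\pi$, as does the isotropic limit of Eq. (3.9) of the second paper, cond-mat/9812045. We use the latter value.
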